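\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\Ls}{\mathcal{L}_{\mathsf{s}}}
\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Add}{\operatorname{Add}}

\title{Definability from successor and divisibility over integral domains with unit group of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an integral domain of characteristic zero whose unit group has finite rank. We show that addition and multiplication in $R$ are first-order definable from the successor function $x\mapsto x+1$ and divisibility, by formulas which depend only on a bound for the rank. Julia Robinson proved such a result for the positive integers in 1949, and Richard for $\Z$ in 1985. Our theorem covers all rings of $S$-integers of number fields, all finitely generated domains of characteristic zero and all discretely ordered rings. Neither hypothesis can be omitted, and the dependence on the rank cannot be avoided.
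\end{abstract}

\section{Introduction}\label{sec:intro}

In 1949, Julia Robinson \cite{Rob49} proved that addition and multiplication of positive integers are first-order definable from the successor function $\s(x)=x+1$ and the divisibility relation. Her argument rests on the fact that the product of two coprime positive integers is their least common multiple. In a ring, divisibility determines an element only up to a unit, and even the two units of $\Z$ are an obstacle. The problem for $\Z$, which Robinson raised, was solved by Richard \cite{Ric85} in 1985. Robinson also asked whether divisibility can be replaced by coprimality. Woods \cite{Woo81} showed that a positive answer is equivalent to what is now called the Erd\H{o}s--Woods conjecture, and we do not treat that question here. An account of these developments can be found in \cite{Bes01}.

Over other rings, divisibility has mostly been studied together with addition. Lipshitz \cite{Lip77} gave an existential definition of multiplication from addition and divisibility in every ring of integers of a number field with infinitely many units, and Mart\'inez-Ranero \cite{MR26} extended this to rings of $S$-integers. These definitions use sums of variables throughout, so they do not apply when only the successor function is available. As far as we know, the analogue of Robinson's theorem has not been established for any domain with infinitely many units, not even for $\Z[1/2]$ or $\Z[\sqrt2]$.

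We establish it under a hypothesis on the characteristic and the unit group alone. The \emph{rank} of an abelian group $U$ is the dimension of $U\otimes_\Z\Q$ over $\Q$.

\begin{theorem}\label{thm:main}
For every integer $r\geq0$ there are first-order formulas $\varphi_+(x,y,z)$ and $\varphi_\times(x,y,z)$ in the language $\{\s,\mid\}$, without parameters, with the following property. If $R$ is an integral domain of characteristic zero and $R^\times$ has rank at most $r$, then $\varphi_+$ and $\varphi_\times$ define the relations $z=x+y$ and $z=xy$ in $(R,\s,\mid)$.
\end{theorem}

The ring need not be Noetherian or integrally closed. Since the unit group of a finitely generated domain is finitely generated \cite{Sam66}, the theorem applies to every finitely generated domain of characteristic zero. This includes orders and rings of $S$-integers in number fields, as well as polynomial and Laurent polynomial rings over them in finitely many variables. The case $r=0$ contains Richard's theorem, and gives one pair of formulas which works in all discretely ordered rings.

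On the other hand, the conclusion fails for some finitely generated domains of each positive characteristic and for the ring of all algebraic integers, and no single formula works in the rings of integers of all number fields (Proposition~\ref{prop:limits}).

Theorem~\ref{thm:main} has the following consequences, the second of which also uses work of Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite{AKNS}.

\begin{corollary}\label{cor:main}
Let $R$ and $R'$ be integral domains of characteristic zero whose unit groups have finite rank.
\begin{enumerate}
\item[(i)] Every isomorphism $(R,\s,\mid)\to(R',\s,\mid)$ is an isomorphism of rings.
\item[(ii)] Suppose that $R$ and $R'$ are finitely generated. Then the theory of $(R,\s,\mid)$ is undecidable, and it equals the theory of $(R',\s,\mid)$ only if $R$ and $R'$ are isomorphic rings.
\end{enumerate}
\end{corollary}

Let us outline the proof of Theorem~\ref{thm:main}. Successor and divisibility let us form products of comaximal elements, but only up to units. To remove the units, we impose a relation for many powers $t$ of a fixed prime and apply the bound of Evertse, Schlickewei and Schmidt \cite{ESS} for unit equations. This technique is due to Mart\'inez-Ranero \cite[Section~3]{MR26}, who used it, with addition in the language, to define the product of two units. Our main task is to obtain information about $x-y$ without being able to subtract. For this we use the pair of consecutive elements
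\[
\frac{x-y}{y+t}\qquad\mbox{and}\qquad\frac{x+t}{y+t}.
\]
(Pairs of this kind also carry the additive structure in the reconstruction of fields from Milnor $K$-theory; see \cite{BT09}.) The quotients must lie in $R$, and the products involved must have comaximal factors. These restrictions confine the argument at first to an ideal $MR$, where $M$ is a fixed integer. A second identity, in which $t$ acts by scaling instead of translation, then carries the ring structure from $MR$ to $R$.

Section~\ref{sec:units} contains the statement on unit equations which is used at every stage. We define congruences in Section~\ref{sec:cong} and the ring operations on $MR$ in Section~\ref{sec:ideal}. In Section~\ref{sec:scaling} we define the map $y\mapsto My$. Section~\ref{sec:proofs} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, followed by the counterexamples.

\emph{Notation.} Rings are commutative with $1$, and $\Ls=\{\s,\mid\}$ is a first-order language with equality. In Sections~\ref{sec:units}--\ref{sec:scaling}, $R$ is an integral domain of characteristic zero, $R^\times$ has rank at most $r$, and $\ell$ is a rational prime which is not a unit of $R$. In these sections, \emph{definable} means definable by an $\Ls$-formula without parameters which depends only on $r$ and $\ell$.

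The element $0$ is definable, being the only element divisible by all others. Hence so are every rational integer $n$ and every translation $x\mapsto x+n$, and we use them freely in formulas. We write $x\sim y$ for $x\mid y\wedge y\mid x$, which holds exactly when $x=uy$ for a unit $u$. We write $x\perp y$ if $x$ and $y$ are \emph{comaximal}, that is, $xR+yR=R$. This is expressed by
\[
\exists z\,(x\mid z\wedge y\mid z+1).
\]
An element is comaximal with a product if and only if it is comaximal with each factor. Finally, $\Pi(z;x_1,\dots,x_k)$ denotes the formula
\[
\bigwedge_{i<j}x_i\perp x_j\ \wedge\ \forall w\,\Bigl(z\mid w\leftrightarrow\bigwedge_i x_i\mid w\Bigr).
\]
The intersection of pairwise comaximal ideals is their product, so this formula holds if and only if the $x_i$ are pairwise comaximal and $z\sim x_1\cdots x_k$.

\section{Unit equations with a linear parameter}\label{sec:units}

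Our formulas will produce linear relations, with unknown units as coefficients, among the values of polynomials of degree at most one in $t$. We show here that if such a relation exists for each $t$ in a suitable finite set, then one of them holds identically. The set has to be chosen before the polynomials are known. This is possible because the following bound \cite[Theorem~1.1]{ESS} does not involve the coefficients of the equation.

\begin{theorem}[Evertse, Schlickewei and Schmidt]\label{thm:ESS}
Let $F$ be a field of characteristic zero, let $\Gamma\subseteq(F^\times)^n$ be a subgroup of finite rank $\rho$, and let $c_1,\dots,c_n\in F^\times$. The equation
\[
c_1X_1+\dots+c_nX_n=1
\]
has at most $\exp\bigl((6n)^{3n}(\rho+1)\bigr)$ solutions in $\Gamma$ for which no nonempty subsum of the left-hand side vanishes.
\end{theorem}

We call these solutions \emph{nondegenerate}. From now on we put
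\[
N:=2^6\cdot3^{30^{15}(5r+6)},\qquad T:=\{\ell,\ell^2,\dots,\ell^N\}.
\]
As $\ell$ is not a unit of $R$, the cosets $tR^\times$ with $t\in T$ are pairwise distinct. The next proof extends the argument of \cite[Proposition~3.2]{MR26}.

\begin{proposition}\label{prop:sep}
Let $a_i,b_i\in R$ for $i=1,2,3$. Suppose that for every $t\in T$ there are units $u_1,u_2,u_3$ of $R$, possibly depending on $t$, such that
\begin{equation}\label{eq:sep}
u_1(a_1+b_1t)+u_2(a_2+b_2t)+u_3(a_3+b_3t)=0.
\end{equation}
Then there are units $u_1,u_2,u_3$ of $R$ such that
\[
u_1a_1+u_2a_2+u_3a_3=0\qquad\mbox{and}\qquad u_1b_1+u_2b_2+u_3b_3=0.
\]
\end{proposition}

\begin{proof}
Assume that the conclusion fails. Put
\[
(c_1,\dots,c_6):=(a_1,a_2,a_3,b_1,b_2,b_3).
\]
For each $t\in T$, choose units satisfying~\eqref{eq:sep} and put
\[
(\gamma_1,\dots,\gamma_6):=(u_1,u_2,u_3,u_1t,u_2t,u_3t).
\]
Then $\sum_{j\leq6}c_j\gamma_j=0$. Moreover $\sum_{j\leq3}c_j\gamma_j\neq0$, since otherwise the chosen units would satisfy the conclusion.

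Partition $\{j\colon c_j\neq0\}$ into minimal nonempty sets on which the sum of the terms $c_j\gamma_j$ vanishes. If each part were contained in $\{1,2,3\}$ or in $\{4,5,6\}$, then $\sum_{j\leq3}c_j\gamma_j$ would vanish. We may therefore choose a part $J(t)$ which meets both sets.

Fix a set $J$ which occurs in this way, and let $i:=\min J\leq3$ and $k:=\max J\geq4$. For each $t$ with $J(t)=J$, the tuple $(\gamma_j/\gamma_i)_{j\in J\setminus\{i\}}$ solves the equation
\[
\sum_{j\in J\setminus\{i\}}\Bigl(-\frac{c_j}{c_i}\Bigr)X_j=1
\]
over the fraction field of $R$, and it is nondegenerate by the minimality of $J$. It lies in $(R^\times\cdot\ell^\Z)^n$, where $n=\#J-1\leq5$, and this group has rank at most $5(r+1)$. Different values of $t$ give different solutions, because $\gamma_k/\gamma_i\in tR^\times$. By Theorem~\ref{thm:ESS}, at most $\exp\bigl(30^{15}(5r+6)\bigr)$ values of $t$ have $J(t)=J$.

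There are at most $2^6$ sets $J$, so
\[
N\leq2^6\exp\bigl(30^{15}(5r+6)\bigr),
\]
contrary to the definition of $N$.
\end{proof}

We shall often need only the case of two polynomials.

\begin{corollary}\label{cor:two}
Let $a_1,b_1,a_2,b_2\in R$. If $a_1+b_1t\sim a_2+b_2t$ for every $t\in T$, then there is a unit $u$ with $a_1=ua_2$ and $b_1=ub_2$. In particular, if $b_1=b_2\neq0$, then $a_1=a_2$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:sep} with $a_3=b_3=0$, and take $u=-u_2/u_1$.
\end{proof}

\section{Definability of congruences}\label{sec:cong}

We turn to the relation $g\mid y-y'$, which we define under a comaximality assumption (Proposition~\ref{prop:cong}). The construction comes from the following computation. Put
\[
P(X):=\prod_{t\in T}(X+t),\qquad P_t(X):=\frac{P(X)}{X+t}\quad(t\in T).
\]
If $x=y+eP(y)$, then for every $t\in T$ we have
\begin{equation}\label{eq:factor}
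x+t=w\,(y+t),\qquad\mbox{where}\quad w-1=eP_t(y).
\end{equation}
Both equations in~\eqref{eq:factor} involve only products and translations by integers. They can thus be expressed, up to units, as long as the factors are comaximal. We ensure this by a congruence condition on $y$.

For $t\in T$, let
\[
m_t:=P_t(-t)=\prod_{t'\in T\setminus\{t\}}(t'-t).
\]
This is a nonzero multiple of $\ell$, so $1+m_t\neq0$. Set
\[
M:=\prod_{t\in T}|m_t(1+m_t)|.
\]
The positive integer $M$ is divisible by $\ell$, by the difference of any two distinct elements of $T$, and by every $1+m_t$. In particular, it is not a unit of $R$.

\begin{definition}
An element $y\in R$ is \emph{good} if $P(y)\perp M$.
\end{definition}

Goodness is defined by $\bigwedge_{t\in T}y+t\perp M$, and it depends only on the class of $y$ modulo $M$. If $y$ is good, then $P(y)\neq0$, since $M$ is not a unit. Moreover, $M$ and all powers of $\ell$ are then invertible modulo $P(y)$.

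Let $\delta(x,y,e)$ be the formula
\[
\bigwedge_{t\in T}\exists w\,\Bigl(\Pi\bigl(w-1;\,e,\,(y+t')_{t'\in T\setminus\{t\}}\bigr)\wedge\Pi(x+t;\,w,\,y+t)\Bigr).
\]

\begin{lemma}\label{lem:delta}
Let $x,y,e\in R$.
\begin{enumerate}
\item[(i)] If $\delta(x,y,e)$ holds, then $x-y\sim eP(y)$.
\item[(ii)] If $y$ is good, $e\equiv1\pmod{P(y)}$ and $x=y+eP(y)$, then $\delta(x,y,e)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $t\in T$ there are $w\in R$ and units $u,v$ such that $w=1+veP_t(y)$ and $u(x+t)=w(y+t)$. Eliminating $w$ gives
\[
u(x+t)-(y+t)-v\,eP(y)=0.
\]
Apply Proposition~\ref{prop:sep} to the pairs $(a_i,b_i)$ given by $(x,1)$, $(-y,-1)$ and $(-eP(y),0)$. We obtain units with $u_1x-u_2y=u_3eP(y)$ and $u_1=u_2$. Hence $x-y\sim eP(y)$.

(ii) Given $t\in T$, take $w=1+eP_t(y)$. By~\eqref{eq:factor}, only the comaximality conditions remain to be checked. An ideal containing $y+t'$ and $y+t''$ for distinct $t',t''\in T$ contains $t'-t''$. It therefore contains both $M$ and $P(y)$, and so equals $R$. Next, $e$ is comaximal with every $y+t'$ because $e\equiv1\pmod{P(y)}$. Lastly,
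\[
w\equiv1+m_t\pmod{y+t}.
\]
Since $1+m_t$ divides $M$ and $M\perp y+t$, we get $w\perp y+t$.
\end{proof}

The formula $\delta$ relates only special pairs of elements, but the Chinese remainder theorem lets us join more general elements by a short chain of such pairs. Define
\begin{align*}
\Cong_0(y,y',g)&:\quad\exists x,e,e'\,\bigl(\delta(x,y,e)\wedge\delta(x,y',e')\wedge g\mid e\wedge g\mid e'\bigr),\\
\Cong(y,y',g)&:\quad\exists y''\,\bigl(\Cong_0(y,y'',g)\wedge\Cong_0(y',y'',g)\bigr).
\end{align*}

\begin{proposition}\label{prop:cong}
Let $y,y',g\in R$.
\begin{enumerate}
\item[(i)] If $\Cong(y,y',g)$ holds, then $g\mid y-y'$.
\item[(ii)] If $y$ and $y'$ are good, $g\perp P(y)$ and $g\mid y-y'$, then $\Cong(y,y',g)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:delta}(i), a witness $x$ for $\Cong_0(y,y',g)$ is congruent to both $y$ and $y'$ modulo $g$. Thus $\Cong_0$ implies congruence, and so does $\Cong$.

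(ii) Since $P(y')\equiv P(y)\pmod g$, we also have $g\perp P(y')$.

\medskip\noindent
\textbf{Claim.} If, in addition to the hypotheses of (ii), $P(y)\perp P(y')$, then $\Cong_0(y,y',g)$ holds.

\smallskip\noindent
\emph{Proof of the claim.} The elements $P(y)^2$, $P(y')^2$ and $g$ are pairwise comaximal, so there is $x\in R$ with
\begin{align*}
x&\equiv y+P(y)\pmod{P(y)^2},\\
x&\equiv y'+P(y')\pmod{P(y')^2},\\
x&\equiv y\pmod g.
\end{align*}
The first congruence gives $x=y+eP(y)$ with $e\equiv1\pmod{P(y)}$, and $\delta(x,y,e)$ holds by Lemma~\ref{lem:delta}(ii). The third gives $g\mid eP(y)$, whence $g\mid e$ because $g\perp P(y)$. As $x\equiv y'\pmod g$, the same argument applied to $y'$ provides $e'$. $\hfill\square$

\medskip
In the general case $Mg\perp P(y)P(y')$, so we may choose $y''\in R$ with
\[
y''\equiv y\pmod{Mg},\qquad y''\equiv0\pmod{P(y)P(y')}.
\]
Then $y''$ is good and congruent to $y$ and $y'$ modulo $g$. Modulo $P(y)P(y')$, the element $P(y'')$ is congruent to $P(0)$, which is a power of $\ell$ and hence invertible. So $P(y'')$ is comaximal with both $P(y)$ and $P(y')$, and the claim applies to the pairs $(y,y'')$ and $(y',y'')$.
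\end{proof}

Quantifying over the modulus, we recover a difference up to a unit.

\begin{corollary}\label{cor:diff}
There is a definable relation $\Diff(y,y',d)$ which holds if and only if $y$ and $y'$ are good, $y'-y\perp P(y)$ and $d\sim y'-y$.
\end{corollary}

\begin{proof}
The condition $y'-y\perp P(y)$ is equivalent to $\bigwedge_{t\in T}y+t\perp y'+t$, so it is definable. Suppose that it holds and that $y,y'$ are good. Every divisor of $y'-y$ is then comaximal with $P(y)$. By Proposition~\ref{prop:cong}, for every $g\in R$ the formula $\Cong(y,y',g)$ holds if and only if $g\mid y'-y$. Under these assumptions, $d\sim y'-y$ is therefore expressed by
\[
\forall g\,\bigl(g\mid d\leftrightarrow\Cong(y,y',g)\bigr).\qedhere
\]
\end{proof}

\section{Addition and multiplication on the ideal $MR$}\label{sec:ideal}

Fix an integer $a$ which is congruent to $1$ modulo $\ell$ and divisible by all other prime factors of $M$. For $t\in T$, the integer $a+t$ is prime to $M$. Thus every element of $a+MR$ is good, and after translation by $a$ the results of Section~\ref{sec:cong} become available on the definable set $MR$.

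We define addition in two steps. The first deals with sums $x+y$ in which $y$ is divisible by $P(a+x)$. Let $\Add_0(x,y,z)$ be the formula
\[
\bigwedge_{t\in T}\Diff(a+x,\ a+z+Mt,\ y+Mt).
\]

\begin{lemma}\label{lem:add0}
Let $x,y,z\in R$.
\begin{enumerate}
\item[(i)] If $\Add_0(x,y,z)$ holds, then $z=x+y$.
\item[(ii)] If $x,y\in MR$, $P(a+x)\mid y$ and $z=x+y$, then $\Add_0(x,y,z)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(z-x)+Mt\sim y+Mt$ for all $t\in T$, and Corollary~\ref{cor:two} gives $z-x=y$.

(ii) The elements $a+x$ and $a+z+Mt$ lie in $a+MR$, so they are good. Their difference is $y+Mt$. Modulo $P(a+x)$ this is congruent to $Mt$, which is invertible. Now apply Corollary~\ref{cor:diff}.
\end{proof}

In the second step we test the equation $z=x+y$ modulo auxiliary elements, a device which goes back to Robinson \cite{Rob49}. Modulo each of them, the given sum can be replaced by one to which Lemma~\ref{lem:add0} applies.

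\begin{proposition}\label{prop:add}
The set $\{(x,y,z)\in(MR)^3\colon z=x+y\}$ is definable.
\end{proposition}

\begin{proof}
For $x,y,z\in MR$ write
\[
Q:=P(a+x)P(a+y)P(a+z),
\]
and note that $Q\neq0$. The condition $g\perp Q$ is definable in the variables $g,x,y,z$, since each linear factor of $Q$ is a translate of one variable by an integer. Let $\Add(x,y,z)$ say that $M$ divides $x$, $y$ and $z$, and that for every $g$ with $g\perp Q$ there are $y',z'$ such that
\begin{equation}\label{eq:add}
\Cong(a+y,a+y',g)\wedge\Cong(a+z,a+z',g)\wedge\Add_0(x,y',z').
\end{equation}

Let $x,y\in MR$ and $z=x+y$, and let $g\perp Q$. Since $Mg\perp P(a+x)$, there is $y'\in R$ with
\[
y'\equiv y\pmod{Mg},\qquad y'\equiv0\pmod{P(a+x)}.
\]
Put $z':=x+y'$. Then $y',z'\in MR$ and $z'\equiv z\pmod g$. The first two conjuncts of~\eqref{eq:add} hold by Proposition~\ref{prop:cong}(ii), and the third by Lemma~\ref{lem:add0}(ii). Hence $\Add(x,y,z)$ holds.

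Now assume $\Add(x,y,z)$, and put $d:=z-x-y$. Given $t\in T$, the element $g:=1+dQt$ is comaximal with $Q$, so~\eqref{eq:add} holds for some $y',z'$. By Proposition~\ref{prop:cong}(i) and Lemma~\ref{lem:add0}(i),
\[
d\equiv z'-x-y'=0\pmod g.
\]
Thus $g$ divides $g-dQt=1$. We have shown that
\[
1+dQ\cdot t\sim1+0\cdot t\qquad(t\in T).
\]
Corollary~\ref{cor:two} gives $dQ=0$, and hence $d=0$.
\end{proof}

From here on, any fixed $\Z$-linear combination of variables ranging over $MR$ may appear in our formulas. For multiplication we use the classical observation that $x(x+1)$ is a least common multiple of $x$ and $x+1$ (see \cite{Bes01}), applied to all the multiples $tx$ with $t\in T$.

\begin{proposition}\label{prop:mult}
The set $\{(x,y,z)\in(MR)^3\colon z=xy\}$ is definable.
\end{proposition}

\begin{proof}
For $x,z\in MR$, consider the condition
\begin{equation}\label{eq:square}
\bigwedge_{t\in T}\Pi(t^2z+tx;\ tx,\ tx+1).
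\end{equation}
It holds if $z=x^2$. If it holds, then cancelling $t$ gives $x+zt\sim x+x^2t$ for every $t\in T$. By Corollary~\ref{cor:two} there is a unit $u$ with $x=ux$ and $z=ux^2$. Either $x=0$ or $u=1$, and in both cases $z=x^2$.

So~\eqref{eq:square} defines squaring on $MR$. Since $R$ is a domain of characteristic zero, $z=xy$ is equivalent to $2z+x^2+y^2=(x+y)^2$.
\end{proof}

\section{Definability of multiplication by $M$}\label{sec:scaling}

To pass from $MR$ to $R$ it is enough to define the map $y\mapsto My$. The formula $\Pi$ does not give this product, even up to a unit, because $y$ need not be comaximal with $M$. Nor can this be arranged by a translation: in $\Z[X]$, no element $X+n$ with $n\in\Z$ is comaximal with $M$.

We work instead with the identity
\begin{equation}\label{eq:scaling}
y\bigl(1+t(y+1)e\bigr)+1=(y+1)(1+tye).
\end{equation}
If $e$ is a multiple of $My(y+1)$, then each of the two products in~\eqref{eq:scaling} has comaximal factors. Furthermore, the factors involving $t$ lie in $1+MR$, and by Section~\ref{sec:ideal} they can be computed from $e$ and $My$. The identity thus gives a test for a candidate $b$ for $My$.

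Let $\mu_0(y,b)$ say that $M\mid b$ and that at least one of the following holds:
\begin{enumerate}
\item[(a)] $y=0$ and $b=0$;
\item[(b)] $y=-1$ and $b=-M$;
\item[(c)] there are $e,f\in MR$ with $e\neq0$ and $Mf=be$ such that
\[
\bigwedge_{t\in T}\exists z\,\Bigl(\Pi\bigl(z;\,y,\,1+t(f+e)\bigr)\wedge\Pi(z+1;\,y+1,\,1+tf)\Bigr).
\]
\end{enumerate}
By Propositions~\ref{prop:add} and~\ref{prop:mult}, this is a definable relation.

\begin{lemma}\label{lem:mu}
Let $y,c\in R$.
\begin{enumerate}
\item[(i)] If $\mu_0(y,Mc)$ holds, then $c\sim y$.
\item[(ii)] The relation $\mu_0(y,My)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In cases (a) and (b) we have $c=y$. In case (c) we have $f=ce$, and for every $t\in T$ there are units $u,v$ such that
\[
uy\bigl(1+t(c+1)e\bigr)+1-v(y+1)(1+tce)=0.
\]
Apply Proposition~\ref{prop:sep} to the pairs
\[
\bigl(y,\ y(c+1)e\bigr),\qquad(1,0),\qquad\bigl(-(y+1),\ -(y+1)ce\bigr).
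\]
After dividing by $u_2$, we obtain units $u,v$ with
\[
uy+1=v(y+1)\qquad\mbox{and}\qquad uy(c+1)e=v(y+1)ce.
\]
Cancelling $e\neq0$ and substituting the first equation into the second gives $uy(c+1)=(uy+1)c$. That is, $c=uy$.

(ii) By (a) and (b), we may assume that $y(y+1)\neq0$. Take $e:=My(y+1)$ and $f:=ye$, and for $t\in T$ take $z:=y\bigl(1+t(f+e)\bigr)$. Then $z+1=(y+1)(1+tf)$ by~\eqref{eq:scaling}. The comaximality conditions hold because $1+t(f+e)$ and $1+tf$ are congruent to $1$ modulo $y(y+1)$.
\end{proof}

\begin{theorem}\label{thm:scaling}
The map $R\to MR$ given by $y\mapsto My$ is definable.
\end{theorem}

\begin{proof}
Let $\mu(y,b)$ be the formula
\[
M\mid b\ \wedge\ \bigwedge_{t\in T}\mu_0(y+t,\,b+Mt).
\]
It holds for $b=My$ by Lemma~\ref{lem:mu}(ii). If it holds, write $b=Mc$. Lemma~\ref{lem:mu}(i) gives $c+t\sim y+t$ for every $t\in T$, so $c=y$ by Corollary~\ref{cor:two}.
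\end{proof}

\section{Undecidability and counterexamples}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the prime $\ell$ is not a unit of $R$. For $x,y,z\in R$ we have
\begin{align*}
z=x+y&\iff Mz=Mx+My,\\
z=xy&\iff M(Mz)=(Mx)(My).
\end{align*}
By Theorem~\ref{thm:scaling} and Propositions~\ref{prop:add} and~\ref{prop:mult}, the conditions on the right are expressed by $\Ls$-formulas $\varphi_+^\ell$ and $\varphi_\times^\ell$ which depend only on $r$ and $\ell$.

It remains to remove the dependence on $\ell$. The first $r+1$ primes $\ell_0,\dots,\ell_r$ are multiplicatively independent in $R$, so at least one of them is not a unit. We may therefore take
\[
\varphi_+:=\bigvee_{i=0}^r\bigl(\neg(\ell_i\mid1)\wedge\varphi_+^{\ell_i}\bigr),\qquad
\varphi_\times:=\bigvee_{i=0}^r\bigl(\neg(\ell_i\mid1)\wedge\varphi_\times^{\ell_i}\bigr).\qedhere
\]
\end{proof}

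For the corollary we need two results from \cite{AKNS}. First, every infinite finitely generated integral domain interprets the ring $\Z$, with parameters allowed. Second, two finitely generated commutative rings which are elementarily equivalent are isomorphic.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose $r$ at least as large as the ranks of both unit groups. The same formulas then define the ring operations in $R$ and in $R'$, which proves (i).

Substituting these formulas for $+$ and $\times$ turns a sentence in the language of rings, effectively, into an $\Ls$-sentence which is equivalent to it in both $R$ and $R'$. A structure which interprets the ring $\Z$, even with parameters, has an undecidable theory \cite{TMR}. Both assertions of (ii) now follow from the results just quoted.
\end{proof}

We finish by examining the hypotheses of Theorem~\ref{thm:main}. The obstruction in the next lemma is the counterpart, for divisibility, of the one found by Woods \cite{Woo81} for coprimality.

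\begin{lemma}\label{lem:twins}
Let $A$ be an integral domain with prime ring $Z$, and assume that the additive group $A/Z$ is infinite. If some $\xi\in A$ satisfies $\xi+Z\subseteq A^\times$, then neither addition nor multiplication is definable without parameters in $(A,\s,\mid)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the permutation of $A$ which adds $1$ to the elements of $\xi+Z$ and fixes all others. It commutes with $\s$ and sends every element to an associate, so it is an automorphism of $(A,\s,\mid)$. Choose $w\in A$ outside $Z\cup(\xi+Z)$. Then $\pi$ fixes $w$ and $\xi-w$ but moves their sum. Hence addition is not definable.

For multiplication we use the standard identity from \cite{Rob49}. The equation
\[
(1+xz)(1+yz)=1+z^2(1+xy)
\]
involves only multiplication and successor, and it is equivalent to $z(x+y-z)=0$. Thus $z=x+y$ if and only if it holds for both $(x,y,z)$ and $(x+1,y,z+1)$. If multiplication were definable, addition would be definable too.
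\end{proof}

\begin{proposition}\label{prop:limits}
In each of the following cases, no $\Ls$-formula without parameters defines addition, and none defines multiplication:
\begin{enumerate}
\item[(i)] in the finitely generated domain $\F_p[X,(X^p-X)^{-1}]$, for any prime $p$;
\item[(ii)] in the ring of all algebraic integers;
\item[(iii)] simultaneously in the rings of integers of all number fields.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:twins} with $\xi=X$.

For $n\geq1$, let $\xi_n$ be a root of the monic polynomial
\[
\prod_{|j|\leq n}(X+j)-1.
\]
Then $\xi_n+j$ is a unit of $\Z[\xi_n]$ whenever $|j|\leq n$. Let $A_n$ be the ring of all algebraic integers in case (ii), and the ring of integers of $\Q(\xi_n)$ in case (iii). A nonprincipal ultraproduct $A$ of the $A_n$ is an uncountable domain of characteristic zero, and the class $\xi$ of the sequence $(\xi_n)$ satisfies $\xi+\Z\subseteq A^\times$. A formula defining one of the two operations in every $A_n$ would define it in $A$ by \L o\'s's theorem, contradicting Lemma~\ref{lem:twins}.
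\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS} M.~Aschenbrenner, A.~Kh\'elif, E.~Naziazeno and T.~Scanlon, \emph{The logical complexity of finitely generated commutative rings}, Int. Math. Res. Not. IMRN 2020, no.~1, 112--166.

\bibitem{Bes01} A.~B\`es, \emph{A survey of arithmetical definability}, in: A tribute to Maurice Boffa, Bull. Belg. Math. Soc. Simon Stevin, suppl. (2001), 1--54.

\bibitem{BT09} F.~Bogomolov and Y.~Tschinkel, \emph{Milnor $K_2$ and field homomorphisms}, in: Surveys in Differential Geometry XIII, International Press, 2009, 223--244.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. (2) \textbf{155} (2002), 807--836.

\bibitem{Lip77} L.~Lipshitz, \emph{Undecidable existential problems for addition and divisibility in algebraic number rings. II}, Proc. Amer. Math. Soc. \textbf{64} (1977), 122--128.

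\bibitem{MR26} C.~Mart\'inez-Ranero, \emph{Diophantine definability from addition and divisibility over rings of $S$-integers}, preprint, arXiv:2611.05687 (2026).

\bibitem{Ric85} D.~Richard, \emph{Answer to a problem raised by J.~Robinson: the arithmetic of positive or negative integers is definable from successor and divisibility}, J. Symbolic Logic \textbf{50} (1985), 927--935.

\bibitem{Rob49} J.~Robinson, \emph{Definability and decision problems in arithmetic}, J. Symbolic Logic \textbf{14} (1949), 98--114.

\bibitem{Sam66} P.~Samuel, \emph{\`A propos du th\'eor\`eme des unit\'es}, Bull. Sci. Math. (2) \textbf{90} (1966), 89--96.

\bibitem{TMR} A.~Tarski, A.~Mostowski and R.~M.~Robinson, \emph{Undecidable theories}, North-Holland, Amsterdam, 1953.

\bibitem{Woo81} A.~R.~Woods, \emph{Some problems in logic and number theory, and their connections}, Ph.D. thesis, University of Manchester, 1981.

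\end{thebibliography}

\end{document}
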